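\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sY}{\mathsf Y}

\numberwithin{equation}{section}

\begin{document}

\title[The comparison property via auctions]{The comparison property of subexponential groups via auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an action of a countable group $G$ on a zero-dimensional compact metric space, and two clopen sets $\sA,\sB$ such that $\mu(\sA)<\mu(\sB)$ for all invariant probability measures $\mu$. Downarowicz and Zhang proved that if the finitely generated subgroups of $G$ grow subexponentially, then $\sA$ can be cut into finitely many clopen pieces having disjoint translates inside $\sB$. We give a short, self-contained proof of this theorem, with no assumption of freeness or minimality. The points of $\sB$ bid for the points of $\sA$ in an ascending auction. By subexponential growth every point of $\sA$ eventually receives a bid, and by compactness finitely many rounds suffice. The proof uses no tilings, symbolic codes, augmenting paths or type semigroups.
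\end{abstract}


\maketitle

\section{Introduction}

\emph{Comparison} is the property of a group action which allows one to move a clopen set, piece by piece, into any clopen set that is larger for all invariant measures. For minimal actions of $\mathbb Z$ on the Cantor set it was established by Glasner and Weiss \cite[Lemma 2.5]{GW}. For actions of amenable groups it is a basic tool in the study of crossed products \cite{Ke,KS} and of symbolic extensions \cite{DZ2}.

This note concerns the theorem of Downarowicz and Zhang (\cite[Theorem 5.11]{DZ1}, see also \cite{DZ2}) that comparison holds in all zero-dimensional actions of subexponential groups. Their proof translates the problem into the language of Banach densities and block codes, invokes the tiling theorem of \cite{DHZ}, and then enlarges a partial injection along ``correction chains''. These are the augmenting paths of matching theory, used in the measurable setting in \cite{EL,LN}. The method requires one to show that short paths exist, to select non-colliding paths in a continuous way, and to bound the number of corrections.

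Several other arguments are now available. For polynomial growth there are simpler proofs of related statements by Kerr and Szab\'o \cite[Section 8]{KS} and by Naryshkin \cite{N}, which do not cover intermediate growth. Bernshteyn, Bowen and Weilacher \cite[Theorem 1.9]{BBW} obtained a Borel counterpart of the theorem for graphs of subexponential growth. Glasner and Liu \cite{GL} recently proved comparison for \emph{all} countable amenable groups. They combine local rearrangements of clopen matchings with the implication $3a\le 2b\Rightarrow a\le b$ in the type semigroup. Their methods have been carried over to groupoids by Elek and Tim\'ar \cite{ET} and by Liu, Ma and Wu \cite{LMW}. Theorem A of the latter paper treats supramenable (in particular, subexponential) groupoids separately, again in the framework of clopen matchings and augmenting paths. Thus the result proved below is known, and our contribution is the proof.

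We replace augmenting paths by an \emph{auction} with a single rule: a bidder who is not in the lead raises the bid by one and offers it for the next point on a fixed list. The bidders are the points of the larger set $\sB$, and the goods are the points of the smaller set $\sA$. Ties cannot occur, so nothing has to be selected, and continuity is automatic even when the action is not free. The part of $\sA$ which receives bids can only grow, so compactness takes the place of any estimate of the number of rounds. The whole proof consists of one double counting (Section \ref{count}), two observations about the auction, and an application of the growth condition (Section \ref{subexp}). The only outside fact it uses is the weak-star compactness of the set of probability measures.

The ingredients have the following sources. The auction is a form of the deferred acceptance algorithm of Gale and Shapley \cite{GS}, in which rejected proposers return with a higher priority, as in the work of Kir\'aly \cite{Ki} and Kavitha \cite{Ka} on finite graphs. It is also close to the auctions of Demange, Gale and Sotomayor \cite{DGS} and of Bertsekas \cite{Be}. Deferred acceptance has been used for equivariant constructions in probability, see \cite{HHP}. The counting in Section \ref{count} is of a standard kind, and playing expansion against subexponential growth is the idea of \cite[Lemma 5.9]{DZ1}. What we have not found elsewhere is the use of an auction with unbounded bids, placed by the larger set, to produce a clopen matching.

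\section{Preliminaries}

Throughout, $G$ is a countable group acting by homeomorphisms on a compact metric space $X$. Subsets of $X$ are printed in sans serif font. For $K\subset G$ and $\sY\subset X$ we write $K(\sY)=\{g(y):g\in K,\ y\in\sY\}$, and we abbreviate $K(\{x\})$ to $K(x)$. The set $K$ is \emph{symmetric} if $K=K^{-1}$.

\subsection{Amenable groups and invariant measures}\label{amen}

The group $G$ is \emph{amenable} if it has a \emph{F\o lner sequence}, that is, a sequence of nonempty finite sets $F_j\subset G$ with $|gF_j\triangle F_j|/|F_j|\to0$ for all $g\in G$. An \emph{invariant measure} is a Borel probability measure on $X$ preserved by all elements of $G$.

Given a F\o lner sequence and any points $x_j\in X$, the measures
\begin{equation}\label{emp}
\mu_j=\frac1{|F_j|}\sum_{f\in F_j}\delta_{f(x_j)}
\end{equation}
have a weak-star convergent subsequence. Its limit is invariant, because $\mu_j$ and its image under $g$ differ in norm by at most $|gF_j\triangle F_j|/|F_j|$.

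\subsection{Subexponential growth}

\begin{defn}
The group $G$ is \emph{subexponential} if all its finitely generated subgroups have subexponential growth, that is, if
\[
\lim_{n\to\infty}\frac1n\log|K^n|=0
\]
for every nonempty finite symmetric set $K\subset G$.
\end{defn}

We recall why such a group is amenable. Write $G$ as an increasing union of finite symmetric sets $K_j$ containing the identity. For each $j$ there is an $n$ with $|K_j^{n+1}|<(1+\frac1j)|K_j^n|$. Then $F_j=K_j^n$ satisfies $|gF_j\triangle F_j|<\frac2j|F_j|$ for all $g\in K_j$.

\section{The comparison property and counting}\label{count}

We use the terminology of \cite{DZ1}.

\begin{defn}
Let $G$ be amenable.
\begin{enumerate}
\item A clopen set $\sA\subset X$ is \emph{subequivalent} to a clopen set $\sB\subset X$, written $\sA\preccurlyeq\sB$, if $\sA$ has a finite clopen partition whose members can be moved, each by one element of $G$, onto pairwise disjoint subsets of $\sB$.
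\item The action \emph{admits comparison} if $\sA\preccurlyeq\sB$ whenever $\sA,\sB$ are clopen and $\mu(\sA)<\mu(\sB)$ for all invariant measures $\mu$.
\item The group has the \emph{comparison property} if all its actions on zero-dimensional compact metric spaces admit comparison.
\end{enumerate}
\end{defn}

The assumption on measures will be used only through the next lemma.

\begin{lem}\label{expand}
Let $G$ be amenable and let $\sA,\sB\subset X$ be clopen sets with $\mu(\sA)<\mu(\sB)$ for all invariant measures $\mu$. Then there are a nonempty finite symmetric set $E\subset G$ and an $\eps>0$ such that
\[
|\sB\cap E(\sQ)|\ge(1+\eps)|\sQ|\quad\text{for every finite set }\sQ\subset\sA.
\]
\end{lem}

\begin{proof}
Some term $F$ of a F\o lner sequence $(F_j)$ satisfies
\begin{equation}\label{more}
\sum_{f\in F}\mathbf 1_{\sB}(f(x))\ge1+\sum_{f\in F}\mathbf 1_{\sA}(f(x))\quad\text{for all }x\in X.
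\end{equation}
Indeed, otherwise we could choose the points $x_j$ in \eqref{emp} so that $\mu_j(\sB)\le\mu_j(\sA)$ for all $j$. As $\sA$ and $\sB$ are clopen, this inequality would pass to an invariant limit measure, contrary to the assumption.

Put $E=FF^{-1}$ and $\eps=1/|F|$. Summing \eqref{more} over the points $x$ of $\sY=F^{-1}(\sQ)$, we get
\[
\sum_{f\in F}|\sB\cap f(\sY)|\ge|\sY|+\sum_{f\in F}|\sA\cap f(\sY)|.
\]
Since $\sQ\subset f(\sY)\subset E(\sQ)$ for each $f\in F$, this gives $|F|\,|\sB\cap E(\sQ)|\ge|\sQ|+|F|\,|\sQ|$.
\end{proof}

\section{Comparison for subexponential groups}\label{subexp}

We first describe the auction and prove two lemmas about it. The theorem then follows by combining them with Lemma \ref{expand}.

\subsection{Auctions}

In this subsection $G$ may be any countable group. Fix clopen sets $\sA,\sB\subset X$, not necessarily disjoint, and a nonempty finite symmetric set $E\subset G$. Let $g_0,g_1,g_2,\dots$ be a sequence in $E$ in which every element of $E$ occurs infinitely often.

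\begin{defn}\label{auction}
The \emph{auction} runs in rounds $t=0,1,2,\dots$. In round $t$, every point $b\in\sB$ \emph{bids} an integer $n_t(b)$ \emph{for the point} $g_{n_t(b)}(b)$. We say that $b$ \emph{leads} at this point if the point belongs to $\sA$ and receives no higher bid in the same round. The bids are defined recursively by $n_0(b)=0$ and
\[
n_{t+1}(b)=\begin{cases}
n_t(b)&\text{if $b$ leads in round $t$,}\\
n_t(b)+1&\text{otherwise.}
\end{cases}
\]
\end{defn}

Note that no bid made in round $t$ exceeds $t$.

\begin{lem}\label{sold}
Let $\sA_t$ be the set of points of $\sA$ which receive a bid in round $t$. Then $\sA_t$ is clopen, $\sA_t\preccurlyeq\sB$ and $\sA_t\subset\sA_{t+1}$.
\end{lem}

\begin{proof}
For $0\le n\le t$ put
\[
\sB_{t,n}=\{b\in\sB:n_t(b)=n\},\qquad
\sA_{t,n}=\bigl(\sA\cap g_n(\sB_{t,n})\bigr)\setminus\bigcup_{n<m\le t}g_m(\sB_{t,m}).
\]
Thus $\sA_{t,n}$ consists of the points of $\sA$ whose highest bid in round $t$ equals $n$, and the set of leaders in this round is $\bigcup_{n\le t}g_n^{-1}(\sA_{t,n})$. If the function $n_t$ is continuous, then all these sets are clopen, so $n_{t+1}$ is continuous too. By induction, the sets are clopen for every $t$.

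The sets $\sA_{t,0},\dots,\sA_{t,t}$ partition $\sA_t$, and their translates $g_n^{-1}(\sA_{t,n})\subset\sB_{t,n}$ are disjoint subsets of $\sB$. Hence $\sA_t$ is clopen and $\sA_t\preccurlyeq\sB$. Finally, the highest bid for a point of $\sA_t$ is repeated in the next round, so $\sA_t\subset\sA_{t+1}$.
\end{proof}

Call a point of $\sA$ \emph{cheap} if the set of all bids it ever receives is bounded. In particular, a point of $\sA$ which never receives a bid is cheap.

\begin{lem}\label{cheap}
Let $\sP$ be the set of cheap points. There is an injection $\varphi:\sB\cap E(\sP)\to\sP$ such that $\varphi(b)\in E(b)$ for every $b$ in its domain.
\end{lem}

\begin{proof}
Let $b\in\sB\cap E(\sP)$. As $E$ is symmetric, $g(b)$ is cheap for some $g\in E$. If the sequence $(n_t(b))_{t\ge0}$ were unbounded, it would take every value $n\ge0$. Since $g_n=g$ for infinitely many $n$, the point $b$ would then make arbitrarily high bids for $g(b)$, which is impossible.

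So $n_t(b)$ is eventually constant. This means that, from some round on, $b$ always leads, with the same bid and at the same point of $\sA\cap E(b)$. Let $\varphi(b)$ be that point. It is cheap, because from that round on it receives no bid higher than that of $b$.

If $\varphi(b)=\varphi(b')$, then in a late enough round both $b$ and $b'$ lead at this point. Hence they bid the same number $n$. Thus $g_n(b)=g_n(b')$, and so $b=b'$.
\end{proof}

\subsection{The main result}

\begin{thm}[Downarowicz--Zhang]\label{main}
All subexponential groups have the comparison property.
\end{thm}

\begin{proof}
Let a subexponential group $G$ act on a zero-dimensional compact metric space $X$, and let $\sA,\sB\subset X$ be clopen sets with $\mu(\sA)<\mu(\sB)$ for all invariant measures $\mu$. Take $E$ and $\eps$ from Lemma \ref{expand}, run the auction, and let $\sP$ and $\varphi$ be as in Lemma \ref{cheap}.

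Suppose that there is a cheap point $a$. Define finite subsets of $\sP$ by
\[
\sQ_0=\{a\},\qquad \sQ_{k+1}=\varphi\bigl(\sB\cap E(\sQ_k)\bigr).
\]
By Lemmas \ref{expand} and \ref{cheap}, we have $|\sQ_{k+1}|\ge(1+\eps)|\sQ_k|$ and $\sQ_{k+1}\subset E^2(\sQ_k)$. Therefore
\[
(1+\eps)^k\le|\sQ_k|\le|E^{2k}(a)|\le|E^{2k}|\quad\text{for all }k\ge1,
\]
which contradicts subexponential growth.

So no point is cheap. In particular, every point of $\sA$ receives a bid, that is, $\sA=\bigcup_t\sA_t$. By Lemma \ref{sold}, this is an increasing union of open sets. Since $\sA$ is compact, $\sA=\sA_t$ for some $t$, and the same lemma gives $\sA\preccurlyeq\sB$.
\end{proof}

\subsection{Two remarks and a question}

\begin{rem}
It may seem more natural to let the points of $\sA$ bid, since they are the ones to be moved. But a bidder can lose the lead, so the matched part of $\sA$ need not then increase, and the compactness argument would be lost. In our auction the matching may keep changing forever. This does no harm, because we need only one round in which all of $\sA$ is covered.
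\end{rem}

\begin{rem}
The proof extends to the \emph{supramenable} groups of Rosenblatt \cite{R} (compare \cite[Theorem A]{LMW}). By definition, each nonempty subset of such a group $G$ has measure $1$ for some left-invariant finitely additive measure, with values in $[0,\infty]$, defined on all subsets of $G$. These groups are amenable, so \eqref{more} is available.

Suppose that $a\in\sP$. Take such a measure for the set $\{g:g(a)\in\sP\}$, and let $m$ be its image under the map $g\mapsto g(a)$. Then $m$ is $G$-invariant and $m(\sP)=1$. Integrating \eqref{more} over $F^{-1}(\sP)$ with respect to $m$ gives $m(\sB\cap E(\sP))\ge1+\eps$, exactly as in Lemma \ref{expand}. On the other hand, the injection $\varphi$ is given by finitely many translations, so $m(\sB\cap E(\sP))\le m(\sP)=1$. Hence $\sP$ is empty, and we conclude as before.
\end{rem}

For general amenable groups we have no way of excluding cheap points, so our argument does not recover the theorem of \cite{GL}. A direct positive answer to the following question would give a new proof of that theorem.

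\begin{ques}
Let $G$, $\sA$ and $\sB$ be as in Lemma \ref{expand}. Can one always choose the set $E$ and the sequence $(g_n)$ so that, in the resulting auction, every point of $\sA$ receives a bid?
\end{ques}

\end{document}
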